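\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\merc}{{\rm mero,c}}
\newcommand{\KH}{{\rm K}_0({\rm HS}^{\rm mon})}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\msupp}{\operatorname{SS}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
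\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Meromorphic vanishing cycles and the principle of stationary phase for rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the meromorphic vanishing cycles of a rational function determine where its Hodge zeta functions have non-trivial poles and which frequencies occur in its $p$-adic oscillatory integrals. No assumption is made on the dimension or on the singularities. We also prove a Thom--Sebastiani theorem for these vanishing cycles.
\end{abstract}

\section{Introduction}\label{sec:1}

Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM} attached Milnor fibers to a meromorphic function at its points of indeterminacy. Raibaut \cite{Ra} and Nguyen--Takeuchi \cite{NT} organized their cohomology into nearby cycle sheaves and introduced motivic zeta functions. On the arithmetic side, Veys and Z\'u\~niga-Galindo \cite{VZ} studied zeta functions and oscillatory integrals of meromorphic functions over local fields. In these works the candidates for the poles of the zeta functions, and for the frequencies of the oscillatory integrals, come from a resolution of singularities. One would like to know which candidates really occur, and to read the answer from the Milnor fibers. For the poles this is the problem addressed by the monodromy conjecture. Gonz\'alez Villa and Lemahieu \cite{GVL} proved its meromorphic version in dimension two. For the present state of the holomorphic case see \cite{Es}.

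For a polynomial, the first step in this direction is the principle of stationary phase: non-trivial poles and frequencies arise only at critical points, that is, on the support of the vanishing cycles. It follows at once from Hensel's lemma. For a rational function $P/Q$ this argument breaks down, because the vanishing cycles may be zero near a point where every member of the pencil $P-tQ$ is badly singular. In this paper we prove the principle, together with a converse, for all rational functions.

Let us fix the notation. Let $X=\CC^n$ and let $P,Q$ be polynomials on $X$ such that $Q\ne0$ and $f=P/Q$ is not constant. Let $i_f:X\setminus Q^{-1}(0)\to X\times\CC_t$ be the graph embedding, and put $\K_f=i_{f!}\CC_{X\setminus Q^{-1}(0)}$. For $c\in\CC$, the meromorphic vanishing cycle sheaf (see \cite{Ta}) and its support are
\begin{equation}
\phi^{\merc}_{f-c}=\phi_{t-c}(\K_f),\qquad
\Sigma_c=\supp\phi^{\merc}_{f-c}\subset X .
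\end{equation}
We say that $c$ is \emph{atypical} if $\Sigma_c\neq\emptyset$. The atypical values form a finite set $B_f$. We write $\chi_c(f,x)$ for the Euler characteristic of the stalk of $\phi^{\merc}_{f-c}$ at $x$.

Let $\mathcal L_j(X)_x$ be the space of $j$-jets $\gamma(\tau)$ with $\gamma(0)=x$. For $b\ge0$ and $m\ge1$ set
\begin{equation}
\sX_{b,m}=\{\gamma\in\mathcal L_{b+m}(X)_x \mid
\ord Q(\gamma)=b,\ \ f(\gamma)-c\equiv\tau^m \bmod \tau^{m+1}\}.
\end{equation}
The group $\mu_m$ acts on it by rotating $\tau$. Denote by $\chi_h(\sX_{b,m})\in\KH$ the alternating sum of its cohomology groups with compact support, taken in the Grothendieck ring of Hodge structures with a finite order automorphism, and put $\LL=\chi_h(\CC)$. We define the Hodge zeta function of $f$ at $(x,c)$ by
\begin{equation}
Z_{x,c}(S,T)=\sum_{b\ge0,\,m\ge1}\chi_h(\sX_{b,m})\,\LL^{-n(b+m)}S^bT^m .
\end{equation}
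The variable $S$ records the order of $Q$, which is cut off in \cite{Ra} and \cite{NT}. We say that $Z_{x,c}$ has a \emph{non-trivial pole} if $(1-\LL^{-1}T)Z_{x,c}$ is not a polynomial in $T$ over $\KH[[S]]$.

\begin{theorem}\label{thm:A}
\begin{enumerate}
\item[\rm(i)] If $x\notin\Sigma_c$, then there is a series $A(S)$, whose coefficients have trivial monodromy, such that
\begin{equation}\label{eq:trivial}
Z_{x,c}(S,T)=A(S)\cdot\frac{\LL^{-1}T}{1-\LL^{-1}T}.
\end{equation}
\item[\rm(ii)] If $\chi_c(f,x)\ne0$, then $Z_{x,c}$ has a non-trivial pole.
\end{enumerate}
Consequently $\Sigma_c$ is the Zariski closure of the set of points $x$ at which $Z_{x,c}$ has a non-trivial pole.
\end{theorem}

Thus, outside $\Sigma_c$, all the non-trivial candidate poles given by the components of the fiber over $c$ in a resolution cancel. In particular the meromorphic monodromy conjecture holds there in every dimension (Corollary \ref{cor:top}).

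To state the arithmetic version, let $K$ be a $p$-adic field with valuation ring $\OO$ and maximal ideal $\pp$. Let $\Psi$ be an additive character of $K$ which is trivial on $\OO$ but not on $\pp^{-1}$. A bar denotes reduction modulo $\pp$. For $x\in\OO^n$, $c\in\OO$, $z\in K$ and $\sigma\ge0$ set
\begin{equation}
I_x(z,\sigma)=\int_{\bar y=\bar x}|Q(y)|^\sigma\,\Psi(zf(y))\,dy,
\end{equation}
and let $I_{x,c}(z,\sigma)$ be the same integral restricted to the set where $f(y)\in c+\pp$. The latter is the part of $I_x$ which oscillates like $\Psi(zc)$.

\begin{theorem}\label{thm:B}
Assume that $P$ and $Q$ have algebraic coefficients. Then the following holds for every sufficiently large number field $k$.
\begin{enumerate}
\item[\rm(i)] For almost all $p$, all $p$-adic fields $K\supset k$, all $x\in\OO^n$ and all $\sigma\ge0$ we have
\begin{equation}
I_x(z,\sigma)=\sum_{c\in B_f:\ \bar x\in\overline{\Sigma}_c}I_{x,c}(z,\sigma)
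\qquad(\ord z\le-2).
\end{equation}
\item[\rm(ii)] Let $c\in B_f$ and $x\in k^n$ satisfy $\chi_c(f,x)\ne0$. Then for almost all $p$ there are a $p$-adic field $K\supset k$ and $\sigma\ge0$ such that $I_{x,c}(z,\sigma)\ne0$ for arbitrarily large $|z|$.
\end{enumerate}
\end{theorem}

Every atypical value admits a point as in (ii). So the frequencies are exactly the atypical values. Since oscillatory integrals are multiplicative for sums $f(x)+f'(x')$, this suggests a Thom--Sebastiani formula in which all atypical values interact. We prove it in Theorem \ref{thm:TS}.

The proofs proceed as follows. In Section \ref{sec:2} we translate the condition $x\notin\Sigma_c$ into a gradient inequality, as Parusi\'nski \cite{Pa} did for polynomials at infinity. In Section \ref{sec:3} we show that such an inequality forces certain hypersurfaces in jet spaces to be acyclic. Sections \ref{sec:4} and \ref{sec:5} draw the consequences for Hodge structures and for numbers of points. The argument of Section \ref{sec:3} is elementary and finite dimensional, but it was suggested by the relation between contact loci and Floer homology in McLean \cite{Mc} and Budur--Fern\'andez de Bobadilla--L\^e--Nguyen \cite{BFLN}. It uses a truncated action functional in the spirit of Conley--Zehnder \cite{CZ}, and the energy identity familiar from the Witten equation (see \cite{FJR}).

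We do not prove the monodromy conjecture at the points of $\Sigma_c$. We also do not know whether \eqref{eq:trivial} holds in the Grothendieck ring of varieties.

\section{Meromorphic vanishing cycles and atypical values}\label{sec:2}

We follow the terminology of \cite{KS}. Set $H(x,t)=P(x)-tQ(x)$ and $W=H^{-1}(0)\subset X\times\CC$. The complement in $W$ of the graph of $f$ is $\{P=Q=0\}\times\CC$. Its constant sheaf has no vanishing cycles along $t$, so
\begin{equation}\label{eq:W}
\phi^{\merc}_{f-c}\simeq\phi_{t-c}(\CC_W).
\end{equation}
This is a shifted perverse sheaf, since $W$ is a hypersurface. Hence
\begin{equation}\label{eq:dense}
\chi_c(f,x)\neq0\quad\text{for all $x$ in a Zariski dense open subset of }\Sigma_c .
\end{equation}

\begin{proposition}\label{pro:M}
Assume that $H(x_0,c)=0$. Then $x_0\notin\Sigma_c$ if and only if there is $C>0$ such that
\begin{equation}\label{eq:M}
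|Q(x)|\le C\,|dP(x)-t\,dQ(x)|
\end{equation}
for all $(x,t)$ in a neighborhood of $(x_0,c)$ in $X\times\CC$.
\end{proposition}

\begin{proof}
We combine two known results. By Massey \cite{Ma1}, the support of $\phi_{t-c}(\CC_W)$ consists of the points of $\{t=c\}$ at which $dt$ belongs to the micro-support $\msupp(\CC_W)$. By \cite[Th\'eor\`eme 3.4.2]{BMM}, the non-zero covectors of $\msupp(\CC_W)$ at $w\in W$ are the non-zero limits of sequences $\lambda_j\,dH(w_j)$, where $\lambda_j\in\CC$ and $w_j\to w$ in $X\times\CC$. Since $dH=(dP-t\,dQ)-Q\,dt$, the covector $dt$ is such a limit at $(x_0,c)$ exactly when \eqref{eq:M} fails.
\end{proof}

The proof also shows that $\Sigma_c$ is defined over any field containing $c$ and the coefficients of $P$ and $Q$.

\begin{example}
(i) For $f=(x_1^2+x_2^2)/x_1$ the inequality \eqref{eq:M} fails along the curve $x=(t/2,0)$. So $0$ is atypical, although $f$ has no critical point.

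(ii) If $P-tQ$ has an isolated singularity at $x_0$ with constant Milnor number for $t$ near $c$, then \eqref{eq:M} holds by L\^e--Saito \cite{LS}. An example is the Brian\c con--Speder pencil, with $P=x_3^5+x_1x_2^7+x_1^{15}$, $Q=x_2^6x_3$ and $c=0$, which is not Whitney equisingular.
\end{example}

We now fix a resolution for the rest of the paper. There are a proper birational morphism $\pi:Y\to X$ with $Y$ smooth, and a finite set $B\subset\PP^1$ containing $\infty$, with the following properties.
\begin{itemize}
\item The map $g=f\circ\pi$ is a morphism $Y\to\PP^1$.
\item The set $E=(Q\circ\pi)^{-1}(0)\cup g^{-1}(B)$ is a strict normal crossing divisor, and $\pi$ is an isomorphism outside $E$.
\item Over $\PP^1\setminus B$, the map $g$ is a submersion on each stratum of $(Y,E)$.
\end{itemize}
To obtain them, first resolve $Q^{-1}(0)$ and the indeterminacy of $f$. Then let $B$ contain the critical values of $g$ on the strata, and blow up inside $g^{-1}(B)$. We may add any given value $c$ to $B$.

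Let $c\in B\cap\CC$. Let $E_i$ be the components of $E$ which meet $g^{-1}(c)$. Denote by $M_i$, $N_i$ and $\nu_i-1$ the orders along $E_i$ of $Q\circ\pi$, of $g-c$ and of the Jacobian of $\pi$. We have $M_i,N_i\ge0$ and $(M_i,N_i)\ne(0,0)$. We only consider sets of indices $I$ such that $N_i>0$ for some $i\in I$. Let $E^\circ_{I,x}$ be the set of points of $\pi^{-1}(x)$ which lie on $E_i$ for all $i\in I$ and on no other component of $E$.

\begin{lemma}\label{lem:AC}
We have $B_f\subset B$. For $c\in B\cap\CC$ we have
\begin{equation}
\chi_c(f,x)=\sum_{N_i>0}N_i\,\chi(E^\circ_{\{i\},x})-\varepsilon(x),
\end{equation}
where $\varepsilon(x)=1$ if $Q(x)\ne0$ and $f(x)=c$, and $\varepsilon(x)=0$ otherwise.
\end{lemma}

\begin{proof}
This is the A'Campo formula of \cite{GLM} (see also \cite{NT}). Over $\PP^1\setminus B$, the sheaf $\K_f$ is the direct image of $\CC_{Y\setminus E}$, extended by zero, under the proper map $(\pi,g)$. Nearby and vanishing cycles commute with proper direct images, which gives the first assertion. On $g^{-1}(c)$, the nearby cycles of $\CC_{Y\setminus E}$ have Euler characteristic $N_i$ at the points lying only on $E_i$, and $0$ at the other points. Finally, $\varepsilon(x)$ is the rank of $\K_f$ at $(x,c)$.
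\end{proof}

\section{Residue polynomials on jet spaces}\label{sec:3}

In this section we prove the topological statement on which our theorems rest. Let $F(z,\tau)$ be a polynomial in $z\in\CC^d$ and $\tau^{\pm1}$. Choose $e\ge1$ such that $\tau^eF$ is a polynomial in $(z,\tau)$. For a Laurent polynomial $z(\tau)=\sum_j z_j\tau^j$ with $z_j\in\CC^d$, let $F_0(z)$ be the constant term of $F(z(\tau),\tau)$. It is the mean value of $F(z(\tau),\tau)$ on any circle $|\tau|=\rho$. Set
\begin{equation}
J=\{z_1\tau+\cdots+z_e\tau^e\}\simeq\CC^{de}.
\end{equation}

\begin{proposition}\label{pro:key}
Assume that there are $a,\delta,C>0$ such that
\begin{equation}\label{eq:hyp}
|\partial_zF|\ge C^{-1}|\tau|^{-a},\qquad |\tau\partial_\tau F|\le C\,|\partial_zF|
\end{equation}
for $|z|\le\delta$ and $0<|\tau|\le\delta$. Then
$H_*(J,\,J\cap\{\Re F_0>0\};\ZZ)=0$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a relative singular cycle, and let $\Gamma\supset\Gamma'$ be the compact supports of $\zeta$ and $\partial\zeta$. Choose $R>0$ such that $\Re F_0\ge-R$ on $\Gamma$. For small $\rho>0$ put
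\begin{equation}
\kappa=(\log\rho)^2,\qquad L=\lceil\rho^{-e}\rceil .
\end{equation}
All the constants below are independent of $\rho$.

\medskip\noindent
\emph{Step 1: suspension.}
Let $\HH=\HH^+\oplus\HH^-$ be the space of Laurent polynomials $\sum_{|j|\le L}z_j\tau^j$, where $\HH^+$ corresponds to $j\ge1$ and $\HH^-$ to $j\le0$. We define functions on $\HH$ by
\begin{gather*}
h^+=\frac\kappa2\sum_{j\ge1}|j-\tfrac12|\,\rho^{2j}|z_j|^2,\qquad
h^-=\frac\kappa2\sum_{j\le0}|j-\tfrac12|\,\rho^{2j}|z_j|^2,\\
h=h^++h^-,\qquad \Phi=\Re F_0+h^--h^+ .
\end{gather*}
Let $\mathcal Z=\{z\in\HH^+\mid\Re F_0\le0\}$, and note that $\{\Phi>0\}\subset\HH\setminus\mathcal Z$. Let $\BB$ be the ball $\{h^-\le R+2\}$ in $\HH^-$. On $\HH^+$ the function $F_0$ depends only on $z_1,\dots,z_e$. By the K\"unneth formula, the product with the fundamental class of $(\BB,\partial\BB)$ is therefore an isomorphism
\begin{equation}
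H_*(J,\,J\cap\{\Re F_0>0\})\overset{\sim}{\longrightarrow}
H_{*+\dim\BB}(\HH,\HH\setminus\mathcal Z).
\end{equation}
So it suffices to show that $\zeta\times\BB$ has zero class for one value of $\rho$.

For $z^-\in\BB$ the Cauchy--Schwarz inequality gives
\[
\sum_{j\le0}|z_j|\le\Bigl(\sum_{j\le0}\rho^{2j}|z_j|^2\Bigr)^{1/2}
\Bigl(\sum_{j\le0}\rho^{-2j}\Bigr)^{1/2}=O(\kappa^{-1/2}).
\]
Computing $F_0$ on the unit circle, we see that $F_0(z^++z^-)-F_0(z^+)\to0$ as $\rho\to0$, uniformly on $\Gamma\times\BB$. Moreover $h^+=O(\kappa\rho^2)$ on $\Gamma$. Since $\Re F_0$ is bounded below on $\Gamma'$ by a positive constant, for small $\rho$ we obtain
\begin{equation}\label{eq:start}
\begin{aligned}
&\Phi\ge-R-1,\quad h\le R+3 &&\text{on }\Gamma\times\BB,\\
&\Phi>0 &&\text{on }(\Gamma'\times\BB)\cup(\Gamma\times\partial\BB).
\end{aligned}
\end{equation}

\medskip\noindent
\emph{Step 2: a lower bound for the gradient of $\Phi$.}
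We identify $z\in\HH$ with the loop $w(\theta)=z(\rho e^{i\theta})=\sum_j w_je^{ij\theta}$. We use the real inner product
$\langle w,\tilde w\rangle=\frac1{2\pi}\int_0^{2\pi}\Re(w\cdot\overline{\tilde w})\,d\theta$
and its norm $\|\cdot\|$. On the compact set $\Omega=\{h\le3R+8\}$ we have
\[
\sup_\theta|w(\theta)|^2\le\sum_j|j-\tfrac12||w_j|^2\cdot\sum_{|j|\le L}|j-\tfrac12|^{-1}
=O\Bigl(\frac{\log L}{\kappa}\Bigr),
\]
and this tends to $0$ with $\rho$. Hence for small $\rho$ the inequalities \eqref{eq:hyp} hold along every loop $w\in\Omega$.

Set $D=-i\,d/d\theta-\frac12$, so that $h^+-h^-=\frac\kappa2\langle Dw,w\rangle$. Let $\Pi$ be the orthogonal projection onto the Fourier modes $|j|\le L$. Then
\begin{equation}
\nabla\Phi=\Pi v-\kappa Dw,\qquad
v(\theta)=\overline{\partial_zF(w(\theta),\rho e^{i\theta})}.
\end{equation}
The function
\[
-i\frac{d}{d\theta}F(w(\theta),\rho e^{i\theta})=\partial_zF\cdot(-iw')+\tau\partial_\tau F
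\]
has mean value zero, and $\Pi Dw=Dw$. Therefore, for $w\in\Omega$,
\begin{equation}\label{eq:cross}
|\langle Dw,\Pi v\rangle|
=\Bigl|\frac1{2\pi}\Re\int_0^{2\pi}\bigl(\tau\partial_\tau F+\tfrac12w\cdot\partial_zF\bigr)d\theta\Bigr|
\le(C+\delta)\|v\| .
\end{equation}
Next, $|v'|\le C_1\rho^{-e}(1+|w'|)$ for a constant $C_1$, and $\|w'\|\le2\|Dw\|$. So
\begin{equation}\label{eq:tail}
\|v-\Pi v\|\le L^{-1}\|v'\|\le C_1(1+2\|Dw\|).
\end{equation}
Expanding $\|\nabla\Phi\|^2$ and using \eqref{eq:cross} and \eqref{eq:tail}, we get
\[
\|\nabla\Phi\|^2\ge(\kappa^2-8C_1^2)\|Dw\|^2+\|v\|^2-2\kappa(C+\delta)\|v\|-2C_1^2 .
\]
By \eqref{eq:hyp} we have $\|v\|\ge C^{-1}\rho^{-a}$, which grows faster than $\kappa$. Thus for small $\rho$
\begin{equation}\label{eq:grad}
\|\nabla\Phi\|^2\ge\tfrac14\kappa^2\|Dw\|^2+1\qquad\text{on }\Omega .
\end{equation}

\medskip\noindent
\emph{Step 3: deformation.}
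Consider the flow of the vector field $\nabla\Phi/\|\nabla\Phi\|^2$ on $\Omega$. It increases $\Phi$ at unit speed. Since $\|\nabla h\|=\kappa\|Dw\|\le2\|\nabla\Phi\|$ by \eqref{eq:grad}, it changes $h$ at speed at most $2$. By \eqref{eq:start}, a trajectory starting in $\Gamma\times\BB$ satisfies $h\le3R+7$ up to time $R+2$. So it stays in the interior of $\Omega$ and exists up to that time, when $\Phi\ge1$. The boundary of $\zeta\times\BB$ remains in $\{\Phi>0\}$ throughout. Hence $\zeta\times\BB$ has zero class in $H_*(\HH,\{\Phi>0\})$, and therefore in $H_*(\HH,\HH\setminus\mathcal Z)$.
\end{proof}

\section{Hodge zeta functions of rational functions}\label{sec:4}

In this section we prove Theorem \ref{thm:A}. Replacing $P$ by $P-cQ$, we assume that $c=0$. Fix a point $x\in X$ and set
\begin{equation}
\sA_{b,m}=\{\gamma\in\mathcal L_{b+m}(X)_x\mid \ord Q(\gamma)=b,\ \ord P(\gamma)\ge b+m\}.
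\end{equation}
The coefficient $f_m$ of $\tau^m$ in $f(\gamma)$ is a regular function on $\sA_{b,m}$, and $\sX_{b,m}=f_m^{-1}(1)$. Rescaling $\tau$ defines a $\CC^*$-action on $\sA_{b,m}$ for which $f_m$ has weight $m$. Put
\[
\alpha_{b,m}=\chi_h(\sA_{b,m})\LL^{-n(b+m)},\qquad
\xi_{b,m}=\chi_h(\sX_{b,m})\LL^{-n(b+m)} .
\]
The monodromy of $\alpha_{b,m}$ is trivial because $\CC^*$ is connected. We have $\sA_{b,m+1}=f_m^{-1}(0)\times\CC^n$ and $f_m^{-1}(\CC^*)=(\sX_{b,m}\times\CC^*)/\mu_m$. Hence
\begin{equation}\label{eq:step}
\alpha_{b,m}-\alpha_{b,m+1}=(\LL-1)\,\xi_{b,m}^{\rm inv},
\end{equation}
where ``inv'' denotes the part invariant under monodromy.

\begin{proposition}\label{pro:equi}
If $x\notin\Sigma_0$, then $\alpha_{b,m}=\LL\,\xi_{b,m}$ for all $b\ge0$ and $m\ge1$.
\end{proposition}

\begin{proof}
If $P(x)\ne0$, both sides vanish. Otherwise we take the given point as the origin, and \eqref{eq:M} holds near $(0,0)$. Let $e=b+m+1$ and $\beta\in\{b,b+1\}$. In the variables $z=(x,u,y_1,y_2)\in\CC^{n+3}$ set
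\begin{equation}\label{eq:F}
F=\frac u\tau+y_1\,\frac{P(x)-\tau^{m-1}uQ(x)}{\tau^{e}}+y_2\,\frac{Q(x)}{\tau^\beta}.
\end{equation}

Let us check \eqref{eq:hyp}. With $\lambda=y_1\tau^{-e}$ we have
\[
\partial_uF=\tau^{-1}-\lambda\tau^{m-1}Q,\qquad \partial_{y_2}F=\tau^{-\beta}Q .
\]
Suppose that both have modulus at most $1/(2|\tau|)$. Then $|\lambda Q|\ge\frac12|\tau|^{-m}\ge1/(2|\tau|)$, and
\[
\partial_xF=\lambda\,(dP-t\,dQ),\qquad
t=\tau^{m-1}u-y_2\,\frac{\partial_{y_2}F}{\lambda Q}.
\]
Here $|t|\le|u|+|y_2|$ is small, so \eqref{eq:M} gives $|\partial_xF|\ge C^{-1}|\lambda Q|\ge1/(2C|\tau|)$. This proves the first inequality in \eqref{eq:hyp} with $a=1$. The second one follows from the first and the identity
\[
\tau\partial_\tau F=-m\frac u\tau+(m-1)u\,\partial_uF-e\,y_1\partial_{y_1}F-\beta\,y_2\partial_{y_2}F .
\]

Let $s\in\CC^*$ act on $J$ by
\[
(x,u,y_1,y_2)(\tau)\longmapsto
\bigl(x(s\tau),\ s^{m-1}u(s\tau),\ s^{m-e}y_1(s\tau),\ s^{m-\beta}y_2(s\tau)\bigr).
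\]
The polynomial $F_0$ has weight $m$. So $V=F_0^{-1}(1)\subset J$ is smooth, and $\{\Re F_0>0\}$ is the product of $V$ and a half plane. By Proposition \ref{pro:key}, \emph{the hypersurface $V$ has the homology of a point}. Poincar\'e duality gives $\chi_h(V)=\LL^{\dim J-1}$, with trivial action of $\mu_m$.

Write $J=J'\times\CC^{2e}$, where $J'$ is the space of jets of $(x,u)$. Let $u_1$ be the coefficient of $\tau$ in $u$. Then $F_0$ is the sum of $u_1$ and a linear form on $\CC^{2e}$. This linear form is zero exactly over
\[
\sY_\beta=\{(x,u)\in J'\mid\ord(P(x)-\tau^{m-1}uQ(x))\ge e,\ \ord Q(x)\ge\beta\}.
\]
Thus $V$ is an affine bundle of rank $2e-1$ over $J'\setminus\sY_\beta$. Over $\sY_\beta$ it is $\sY^1_\beta\times\CC^{2e}$, where $\sY^1_\beta=\sY_\beta\cap\{u_1=1\}$. We obtain
\[
\LL^{\dim J'+2e-1}=\LL^{2e-1}\bigl(\LL^{\dim J'}-\chi_h(\sY_\beta)\bigr)+\LL^{2e}\chi_h(\sY^1_\beta),
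\]
that is,
\begin{equation}\label{eq:Y}
\chi_h(\sY_\beta)=\LL\,\chi_h(\sY^1_\beta).
\end{equation}
The set $\sY_b\setminus\sY_{b+1}$ is defined by $\ord Q=b$ and $f\equiv u_1\tau^m\bmod\tau^{m+1}$. It is therefore equivariantly the product of $\sA_{b,m}$ and a vector space, and $u_1=f_m$ on it. Subtracting the two equalities \eqref{eq:Y} gives the assertion.
\end{proof}

We recall the formula for $Z_{x,0}$ on our resolution. It follows from the change of variables formula, as in \cite[Theorem 2.4]{DL}, \cite{Ra} and \cite[Section 5]{NT}:
\begin{equation}\label{eq:res}
Z_{x,0}=\sum_I(\LL-1)^{|I|-1}\chi_h(\widetilde E^\circ_{I,x})
\prod_{i\in I}\frac{\LL^{-\nu_i}S^{M_i}T^{N_i}}{1-\LL^{-\nu_i}S^{M_i}T^{N_i}} .
\end{equation}
Here $\widetilde E^\circ_{I,x}\to E^\circ_{I,x}$ is the usual unramified cyclic covering of degree $\gcd(N_i)_{i\in I}$.

\begin{lemma}\label{lem:euler}
If $m$ is divisible by all the positive $N_i$, then
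\begin{equation}
\chi_0(f,x)=\sum_{b\ge0}\bigl(\chi(\sX_{b,m})-\chi(\sA_{b,m})\bigr),
\end{equation}
and only finitely many terms are non-zero.
\end{lemma}

\begin{proof}
When we take Euler characteristics of the coefficients of \eqref{eq:res}, only the terms with $|I|=1$ survive. This gives $\sum_b\chi(\sX_{b,m})=\sum_{N_i>0}N_i\,\chi(E^\circ_{\{i\},x})$. The only possible fixed point of $\CC^*$ on $\sA_{b,m}$ is the constant jet. It belongs to $\sA_{b,m}$ exactly when $b=0$ and $\varepsilon(x)=1$. So $\sum_b\chi(\sA_{b,m})=\varepsilon(x)$, and we conclude by Lemma \ref{lem:AC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(i) By Proposition \ref{pro:equi}, the monodromy of $\xi_{b,m}$ is trivial. Then \eqref{eq:step} gives $\alpha_{b,m+1}=\LL^{-1}\alpha_{b,m}$. Hence $\xi_{b,m}=\LL^{-m}\alpha_{b,1}$, which is \eqref{eq:trivial} with $A(S)=\sum_b\alpha_{b,1}S^b$.

(ii) Assume that there is no non-trivial pole. Then there is $m_0$ such that $\xi_{b,m+1}=\LL^{-1}\xi_{b,m}$ for all $b$ and all $m\ge m_0$. The monodromy of $\xi_{b,m}$ has order dividing both $m$ and $m+1$, so it is trivial. By \eqref{eq:step}, the element $\alpha_{b,m}-\LL\xi_{b,m}$ is independent of $m\ge m_0$. Its weights tend to $-\infty$ as $m\to\infty$, because the codimension of the condition $\ord P\ge m$ tends to infinity. So it is zero. Now Lemma \ref{lem:euler} gives $\chi_0(f,x)=0$.

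The last assertion follows from (i), (ii) and \eqref{eq:dense}.
\end{proof}

\begin{corollary}\label{cor:top}
If $x\notin\Sigma_0$, then the topological zeta function
\[
Z^{\rm top}_{f,x}(s)=\sum_I\chi(E^\circ_{I,x})\prod_{i\in I}\frac1{N_is+\nu_i}
\]
is a constant multiple of $1/(s+1)$. In particular, for each of its poles $s_0$, the number $\exp(2\pi is_0)$ is an eigenvalue of the Milnor monodromy of $f$ at $x$.
\end{corollary}

\begin{proof}
Take the invariant parts of \eqref{eq:trivial} and \eqref{eq:res}, and pass to Hodge--Deligne polynomials. In the resulting identity of rational functions put $S=1$ and $T=\LL^{-s}$, where $s\in\ZZ_{\ge0}$. We get
\[
\sum_I\chi_h(E^\circ_{I,x})\prod_{i\in I}\frac{\LL-1}{\LL^{N_is+\nu_i}-1}
=A(1)\,\frac{\LL-1}{\LL^{s+1}-1}.
\]
So $A(1)$ is the left hand side at $s=0$. Specializing to Euler characteristics gives $(s+1)Z^{\rm top}_{f,x}(s)=Z^{\rm top}_{f,x}(0)$. If this number is not zero, then $\pi^{-1}(x)$ meets $g^{-1}(0)$. The Milnor fiber is then non-empty, and $1$ is an eigenvalue on its $H^0$.
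\end{proof}

\begin{remark}
Part (i) of Theorem \ref{thm:A} specializes to $S=1$, but part (ii) needs the variable $S$. Indeed, take $Q=x_1-x_2^2$ and $P=x_1Q$. Then $\chi_0(f,0)\ne0$, while for $S=1$ we get the zeta function of $x_1$. We do not know such an example with $P$ and $Q$ coprime.
\end{remark}

\section{Oscillatory integrals of rational functions}\label{sec:5}

In this section we prove Theorem \ref{thm:B}. We choose the resolution over a number field $k$ over which $P$, $Q$, the points of $B$ and the components of $E$ are defined. We exclude the primes at which these data do not have good reduction, as well as those dividing a multiplicity of a fiber $g^{-1}(c)$ with $c\in B$. Let $K\supset k$ be a $p$-adic field with uniformizer $\varpi$ and residue field $\FF_q$. Fix $x\in\OO^n$. For $b\ge0$ let $\mu_b$ be the image under $f$ of the Haar measure on
\[
\{y\in\OO^n\mid\bar y=\bar x,\ \ord Q(y)=b\}.
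\]
Then $I_x(z,\sigma)=\sum_bq^{-b\sigma}\int_K\Psi(zt)\,d\mu_b(t)$.

We first recall the standard computation on the resolution (see \cite[Section 3]{De} and \cite{VZ}). Each residue polydisc of $Y(\OO)$ has coordinates $w_1,\dots,w_n\in\pp$ in which $|Q\circ\pi|$ and the absolute value of the Jacobian are monomials in the $|w_i|$.

If $\bar g\notin\overline B$ on the polydisc, then we may take for one of the coordinates the function $g$ minus a constant, and this coordinate does not occur in the two monomials. If $\bar g=\bar c$ with $c\in B$, then we may assume that $g-c$ (or $1/g$ when $c=\infty$) is a constant times a monomial, because its non-zero exponents are prime to $p$. We deduce the following two facts.
\begin{enumerate}
\item[(a)] If $t\in\OO$ and $\bar t\notin\overline B$, then $\mu_b$ is a multiple of the Haar measure on $t+\pp$.
\item[(b)] On $K\setminus\OO$, the measure $\mu_b$ is invariant under multiplication by $1+\pp$. For $c\in B\cap k$, its restriction to $c+\pp$ is invariant under the homotheties with center $c$ and ratio in $1+\pp$.
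\end{enumerate}
For $c\in B\cap k$, $a\in\OO^\times$ and $m\ge1$ put $\mu_{b,m}(a)=\mu_b(c+\varpi^m(a+\pp))$. The same computation gives
\begin{equation}\label{eq:Denef}
G_a:=\sum_{b,m}\mu_{b,m}(a)S^bT^m
=q^{-n}\sum_I n_I(\bar x,\bar a)\prod_{i\in I}\frac{q^{-\nu_i}S^{M_i}T^{N_i}}{1-q^{-\nu_i}S^{M_i}T^{N_i}} .
\end{equation}
Here $n_I(\bar x,\bar a)$ counts the $\FF_q$-points of the normal torus bundle over $E^\circ_{I,\bar x}$ at which the leading term of $g-c$ equals $\bar a$. Formula \eqref{eq:Denef} also holds for the field $\FF_q((\tau))$. Comparing the two, we obtain
\begin{equation}\label{eq:count}
\mu_{b,m}(a)=q^{-n(b+m+1)}\,\#\{\gamma\in\sA_{b,m}(\FF_q)\mid f_m(\gamma)=\bar a\},
\end{equation}
where $\sA_{b,m}$ and $f_m$ are formed for $f-c$ at the point $\bar x$.

Let $\Delta=\prod_i(1-q^{-\nu_i}S^{M_i}T^{N_i})$, and let $l=\deg\Delta+1$. The number $l$ does not depend on $K$ or $x$. By \eqref{eq:Denef}, $\Delta G_a$ is a polynomial of degree less than $l$.

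\begin{proposition}\label{pro:unif}
For almost all $p$ the following holds. If $c\in B\cap k$ and $\bar x\notin\overline\Sigma_c$, then every $\mu_b$ is a multiple of the Haar measure on $c+\pp$.
\end{proposition}

\begin{proof}
We may assume that $(P-cQ)(\bar x)=0$, since otherwise the measures vanish on $c+\pp$. Fix $b,m\le l$ and $\beta\in\{b,b+1\}$. The hypersurfaces $F_0^{-1}(a)\subset J$ in the proof of Proposition \ref{pro:equi} form an algebraic family, defined over $k$, whose parameters are the base point in $\{P=cQ\}\setminus\Sigma_c$ and the value $a\ne0$. Each complex fiber has the cohomology with compact support of an affine space of dimension $\dim J-1$.

The $\ell$-adic direct images with compact support of a model of this family are constructible. So for almost all $p$ the same is true of every geometric fiber in characteristic $p$. By Grothendieck's trace formula, each fiber defined over $\FF_q$ has $q^{\dim J-1}$ rational points. We can now repeat the proofs of Proposition \ref{pro:equi} and Theorem \ref{thm:A} (i), counting points in place of taking $\chi_h$. By \eqref{eq:count} we get
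\begin{equation}\label{eq:geom}
\mu_{b,m}(a)=q^{1-m}\mu_{b,1}(1)
\end{equation}
for all $a\in\OO^\times$ and all $b,m\le l$. Only finitely many primes have been excluded.

Let $G(S)=\sum_b\mu_{b,1}(1)S^b$. Then $\Delta(S,0)G(S)$ is the coefficient of $T$ in $\Delta G_1$, and $\Delta(S,0)$ divides $\Delta$. More precisely, by \eqref{eq:Denef}, the degree in $S$ of $\Delta G(S)$ is at most $2l$. So
\[
(1-q^{-1}T)\,\Delta\cdot\Bigl(G_a-\frac{G(S)\,T}{1-q^{-1}T}\Bigr)
\]
is a polynomial of degree at most $2l$ in each variable. Excluding finitely many more primes, we obtain \eqref{eq:geom} for $b,m\le2l$ in the same way. Then this polynomial is zero, and \eqref{eq:geom} holds for all $b$ and $m$. Together with (b), this proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) By (a), (b) and Proposition \ref{pro:unif}, the measure $\mu_b$ is a multiple of the Haar measure on every coset of $\pp$ in $K$, except possibly on the cosets $c+\pp$ with $\bar x\in\overline\Sigma_c$. If $\ord z\le-2$, then $\Psi(zt)$ has integral zero over each coset of $\pp$. This gives the formula.

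(ii) Fix $m\ge l$ divisible by all the positive $N_i$. By Lemma \ref{lem:euler} there is $b_0$ such that $\chi(\sX_{b_0,m})\ne\chi(\sA_{b_0,m})$. For almost all $p$ the same holds for the $\ell$-adic Euler characteristics of the reductions. The Euler characteristic is determined by the numbers of points over all finite extensions. So we can choose $K$ such that
\begin{equation}\label{eq:neq}
q\cdot\#\sX_{b_0,m}(\FF_q)\ne\#\sA_{b_0,m}(\FF_q).
\end{equation}

Suppose that for each $\sigma\ge0$ we have $I_{x,c}(z,\sigma)=0$ for all large $|z|$. Then one lower bound for $|z|$ works for uncountably many $\sigma$. As $I_{x,c}$ is a convergent power series in $q^{-\sigma}$, its coefficients vanish for these $z$. By Fourier inversion there is a disc around $c$ on which all the $\mu_b$ are multiples of the Haar measure.

It follows that $(1-q^{-1}T)G_a$ is a polynomial in $T$. Multiplying it by $\Delta$, we see that its degree in $T$ is at most $l$. So for $j\ge l$ the number $q^j\mu_{b_0,j}(a)$ is independent of $j$. Letting $j\to\infty$, we see that it is also independent of $a$. By \eqref{eq:count} the same holds over $\FF_q((\tau))$. Summing over $j\ge m$ and over $\bar a\in\FF_q^*$ gives equality in \eqref{eq:neq}, a contradiction.
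\end{proof}

\section{A Thom--Sebastiani theorem for rational functions}\label{sec:6}

Let $f'=P'/Q'$ be a second non-constant rational function, on $X'=\CC^{n'}$. On $X\times X'$ we consider $f\oplus f'=(PQ'+P'Q)/(QQ')$. Its oscillatory integrals are the products of those of $f$ and $f'$. The corresponding statement for sheaves is as follows. We write ${}^p\phi=\phi[-1]$.

\begin{theorem}\label{thm:TS}
For every $c\in\CC$ there is an isomorphism, compatible with the monodromies,
\begin{equation}
{}^p\phi^{\merc}_{f\oplus f'-c}\simeq\bigoplus_{a+a'=c}
{}^p\phi^{\merc}_{f-a}\boxtimes{}^p\phi^{\merc}_{f'-a'} .
\end{equation}
In particular $B_{f\oplus f'}=B_f+B_{f'}$.
\end{theorem}

\begin{proof}
Let $u$ and $v$ be the coordinates on the targets of $f$ and $f'$, and put $t=u+v$. We regard $\G=\K_f\boxtimes\K_{f'}$ as a sheaf on $X\times X'\times\CC_u\times\CC_t$. Let $\overline\G$ be its extension by zero to $X\times X'\times\PP^1_u\times\CC_t$. Then $\K_{f\oplus f'}$ is the direct image of $\overline\G$ under the proper projection along $\PP^1_u$.

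We claim that $dt\notin\msupp(\overline\G)$ at the points with $u=\infty$. Suppose the contrary. We apply the estimates of micro-supports for extension by zero across a submanifold and for exterior products \cite[Propositions 6.3.2 and 5.4.1]{KS}. They give a sequence of points $(x',v;\xi',\eta)\in\msupp(\K_{f'})$ along which $x'$ converges, $v\to\infty$, $\xi'\to0$ and $\eta\to1$. By the curve selection lemma there is a meromorphic curve germ in $\msupp(\K_{f'})$ with the same limits. As $\msupp(\K_{f'})$ is conic and Lagrangian, the form $\xi'dx'+\eta\,dv$ vanishes on this curve. But its first term is holomorphic and its second term has a pole. This proves the claim.

Hence ${}^p\phi_{t-c}(\overline\G)$ vanishes along $u=\infty$. By the Sebastiani--Thom isomorphism for constructible sheaves of Massey \cite{Ma2}, its restriction to a slice $u=a$ is ${}^p\phi_{u-a}(\K_f)\boxtimes{}^p\phi_{v-(c-a)}(\K_{f'})$, compatibly with the monodromies. This is zero for all but finitely many $a$. So ${}^p\phi_{t-c}(\overline\G)$ is the direct sum of these restrictions. Since vanishing cycles commute with proper direct images, the theorem follows.
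\end{proof}

In contrast to the holomorphic case, several of the summands may be non-zero at the same point of indeterminacy.

\end{document}
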